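\documentclass{ws-ijmpcs}

\begin{document}

\markboth{Stable doubly charmed mesons in string models}
{Stable doubly charmed mesons in string models}

\catchline{}{}{}{}{}

\title{STABLE DOUBLY CHARMED MESONS IN STRING MODELS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We prove that the flip-flop quark model has a stable isoscalar $QQ\bar n\bar n$
meson with $J^P=1^+$, for every confining quark--antiquark potential with a nonnegative
Laplacian. A mass ratio $M/m>4$, which includes charm, suffices if color is treated
adiabatically. A ratio $M/m>10$, which includes bottom, suffices if the two color channels
are coupled dynamically. For a linear potential the adiabatic model is shown to bind at all
masses; the previous proof required $M/m>6402$. The Pauli principle and the spin--spin
force between the light antiquarks are included, while spin forces acting on the heavy quarks are neglected.
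\end{abstract}

\ccode{PACS numbers: 14.40.Rt, 12.39.Jh, 03.65.Ge}

The quark model\cite{Ge64} allows color singlets other than $q\bar q$ and $qqq$, the simplest
being those made of two quarks and two antiquarks\cite{Jaf77}. Whether such a system is a
hadron or just a pair of mesons is a dynamical question. It is best posed for two heavy
quarks of mass $M$ and two light antiquarks of mass $m$, $QQ\bar n\bar n$, because these
flavor quantum numbers cannot be carried by an ordinary meson.

Flavor independence binds this system when $M/m$ is large enough\cite{Ade82}, and the
isoscalar $J^P=1^+$ channel was soon identified as the most favorable\cite{Zou86}.
Valcarce, Vijande and Caram\'es\cite{Val10} solved the four-body problem numerically for two
interactions and found this $cc\bar n\bar n$ state to be bound with both of them. They concluded
that its stability does not depend on the potential. Since then the $T_{cc}^+$ has been
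observed\cite{LHCb}, and a stable bottom partner has been predicted from heavy-quark
arguments\cite{Kar17} and lattice QCD\cite{Fra17}. The critical mass ratio, however,
is still obtained numerically, one potential at a time\cite{Cza18,Ric18}, and with
color-additive forces it is sensitive to the details of the interaction\cite{Ric26}.

Lattice simulations\cite{Oki05,Bic17} indicate that four static sources are better described
by the flip-flop model of Lenz {\it et al.}\cite{Len86}, where the strings take the
pairing of lowest energy. These authors found binding with quadratic confinement.
For linear confinement binding was found numerically\cite{Vij07}, and was later traced largely
to the adiabatic treatment of color\cite{Vij13}. Bicudo and Cardoso\cite{Bic16} kept both
color channels and obtained bound states, again numerically, for a Coulomb-plus-linear potential.
Beyond the quadratic case, the only analytic proof known to us is that of Ay, Richard and
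Rubinstein\cite{Ay09}. It applies to the adiabatic linear model, connected strings included,
and requires $M/m>6402$.

In this work we prove stability in the flip-flop model for physical quark masses and for a
whole class of potentials. Particles 1 and 2 are the quarks, and 3 and 4 the antiquarks.
The color singlets are spanned by $|\bar 33\rangle=|\bar 3_{12}3_{34}\rangle$ and
$|6\bar 6\rangle=|6_{12}\bar 6_{34}\rangle$, respectively odd and even under each
exchange of identical particles. We call $A$ the pairing $(13)(24)$ and $B$ the pairing $(14)(23)$.
Their singlet--singlet states and their octet--octet states (primed) are
\begin{equation}
\begin{array}{ll}
|A\rangle=\sqrt{1/3}\,|\bar 33\rangle+\sqrt{2/3}\,|6\bar 6\rangle\,, \quad &
|A'\rangle=-\sqrt{2/3}\,|\bar 33\rangle+\sqrt{1/3}\,|6\bar 6\rangle\,,\\[3pt]
|B\rangle=-\sqrt{1/3}\,|\bar 33\rangle+\sqrt{2/3}\,|6\bar 6\rangle\,, \quad &
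|B'\rangle=\sqrt{2/3}\,|\bar 33\rangle+\sqrt{1/3}\,|6\bar 6\rangle\,.
\end{array}
\label{color}
\end{equation}
The Jacobi coordinates are
\begin{equation}
\vec x=\vec r_1-\vec r_2\,,\qquad \vec y=\vec r_3-\vec r_4\,,\qquad
\vec z=\frac{\vec r_1+\vec r_2-\vec r_3-\vec r_4}{2}\,,
\end{equation}
so that $\vec r_{13},\vec r_{24}=\vec z\pm(\vec x-\vec y)/2$ and
$\vec r_{14},\vec r_{23}=\vec z\pm(\vec x+\vec y)/2$.

A $Q\bar n$ meson is governed by $\vec p^{\,2}/2\mu+v(r)$, with $\mu=Mm/(M+m)$.
We denote by $\phi>0$ its normalized ground state and by $\epsilon$ its energy.
We assume that $v$ is continuously differentiable for $r>0$, that $v\to\infty$ at large distances, and that
\begin{equation}
r^2v'(r)\ \mbox{is nonnegative and nondecreasing.}
\label{class}
\end{equation}
This is the condition $\Delta v\ge0$ familiar from the level ordering of
quarkonium\cite{BGM84}. It holds for $-\kappa/r+\sigma r$ with any $\kappa\ge0$ and $\sigma>0$,
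for $\ln r$, for $r^p$ with any $p>0$, and for their positive combinations.

The four-quark hamiltonian is
\begin{equation}
H=K+V+V_{ss}\,,\qquad
K=\frac{\vec p_x^{\,2}}{M}+\frac{\vec p_y^{\,2}}{m}+\frac{\vec p_z^{\,2}}{4\mu}\,,
\label{ham}
\end{equation}
where $V_{ss}=-\vec\lambda_3\cdot\vec\lambda_4\,\vec\sigma_3\cdot\vec\sigma_4\,w(r_{34})$
is the only chromomagnetic term not suppressed by $1/M$. Its profile is arbitrary, apart from
$0\le w(r)\le C/r$ for some constant $C$. With $V_A=v(r_{13})+v(r_{24})$ and
$V_B=v(r_{14})+v(r_{23})$, the adiabatic flip-flop potential\cite{Len86,Vij07} is
\begin{equation}
V_{\rm ad}=\min(V_A,V_B)\,,
\label{vad}
\end{equation}
times the identity in color space. The flip-flop potential with dynamical color\cite{Bic16} is
\begin{equation}
V_{\rm col}=\left\{
\begin{array}{ll}
V_A\,|A\rangle\langle A|+V_B\,|A'\rangle\langle A'|\quad & \mbox{if }V_A\le V_B\,,\\[3pt]
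V_B\,|B\rangle\langle B|+V_A\,|B'\rangle\langle B'|\quad & \mbox{if }V_B\le V_A\,.
\end{array}\right.
\label{vcol}
\end{equation}
Let $E_4$ be the lowest energy of $H$ among antisymmetrized states with $I=0$ and $J^P=1^+$.
Our result is the following.

\medskip\noindent
{\bf Theorem.} {\it Under the above assumptions on $v$ and $w$, $E_4<2\epsilon$ in each of these cases:

{\rm (a)} $V\le V_{\rm ad}$ and $M/m>4$;

{\rm (b)} $V\le V_{\rm col}$ and $M/m>10$;

{\rm (c)} $V\le V_{\rm ad}$, $v(r)=\sigma r$, and $M/m$ is arbitrary.

\noindent
For $V=V_{\rm ad}$ or $V=V_{\rm col}$, $E_4$ is then an isolated eigenvalue.}
\medskip

The inequalities on $V$ are pointwise inequalities between color matrices. Cases (a) and (c)
therefore include the model with connected (butterfly) strings. They also include the
adiabatic limit of the color-additive model (model D of Ref.~\refcite{Vij13}), because the
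additive potential has expectation values $V_A$ in $|A\rangle$ and $V_B$ in $|B\rangle$, and so its
lowest eigenvalue is at most $V_{\rm ad}$. Case (b) includes the triple flip-flop potential of
Ref.~\refcite{Bic16}. The masses of the Bhaduri model\cite{Bha81}, whose central potential satisfies
Eq.~(\ref{class}), give $M/m\simeq5.5$ for charm and $15.6$ for bottom.
Table~\ref{t1} compares the theorem with earlier work.

\begin{table}[ht]
\tbl{Mass ratios $M/m$ for which $QQ\bar n\bar n$ is known to lie below the two-meson threshold.}
{\begin{tabular}{@{}c|ccc@{}} \toprule
Four-quark potential & $V_{\rm ad}$ & $V_{\rm col}$ & $V_{\rm ad}$ \\
Meson potential & any, Eq.~(\ref{class}) & any, Eq.~(\ref{class}) & linear \\
\colrule
Earlier calculations & particular $v$ & particular $v$ & $1$--$5$, $10$ \\
 & (Refs.~\refcite{Len86}, \refcite{Vij07}, \refcite{Bic16}) & (Ref.~\refcite{Bic16}) & (Refs.~\refcite{Vij07}, \refcite{Vij13}) \\
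Earlier proof & $-$ & $-$ & $>6402$, with butterfly (Ref.~\refcite{Ay09}) \\
\colrule
Proved here & $>4$ & $>10$ & all \\
\botrule
\end{tabular} \label{t1}}
\end{table}

To prove (a) and (b) we build a trial state from the exact meson wave function, so that
$v$ drops out of the energy balance. The property of $\phi$ that we need is that it is
log-concave, i.e., that $\ln\phi$ is a concave function of $\vec r$.
This is due to Baumgartner, Grosse and Martin\cite{BGM84}, and we recall the argument.
The function $U=2\mu(v-\epsilon)$ is nondecreasing, has at most a Coulomb singularity, and
$r^2\phi'=\int_0^r s^2U\phi\,ds$. If $\phi'\ge0$ at some $r>0$, then $U\ge0$ and $\phi'\ge0$
from there on, which contradicts normalizability. Hence $\gamma=-\phi'/\phi>0$, and
\begin{equation}
U=\gamma^2-\gamma'-2\gamma/r\,.
\label{ric}
\end{equation}
Fix $r_0$ and put $\gamma_0=\gamma(r_0)$, $\phi_0=e^{-\gamma_0r}$ and $U_0=\gamma_0^2-2\gamma_0/r$.
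The Wronskian $W=r^2(\phi'\phi_0-\phi\phi_0')$ vanishes at $0$ and at $r_0$, is integrable at
infinity, and obeys $W'=r^2(U-U_0)\phi\phi_0$. Thus $U-U_0$ has a zero on each side of $r_0$.
By Eq.~(\ref{class}) it is a convex function of $1/r$, so $U(r_0)\le U_0(r_0)$, and
Eq.~(\ref{ric}) gives $\gamma'(r_0)\ge0$. Therefore $\ln\phi$ is decreasing and concave in $r$,
and hence concave in $\vec r$. We also note that $\phi$ is bounded and that, by the Schr\"odinger
equation and Hardy's inequality, the first and second derivatives of $\phi^2$ are integrable.
This justifies the integrations by parts below.

Let us now define
\begin{equation}
\psi_A=\phi(r_{13})\phi(r_{24})\,,\qquad \psi_B=\phi(r_{14})\phi(r_{23})\,,\qquad
D=\psi_A^2-\psi_B^2\,,
\end{equation}
and call $\psi_>$ and $\psi_<$ the larger and the smaller of $\psi_A$ and $\psi_B$.
At fixed $\vec x$, both $\psi_A^2$ and $\psi_B^2$ are probability densities in $(\vec y,\vec z)$.
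The distance between them,
\begin{equation}
u(x)=\frac12\int|D|\,d^3y\,d^3z=1-\int\psi_<^2\,d^3y\,d^3z\,,
\label{defu}
\end{equation}
depends only on $x=|\vec x|$. It vanishes at $x=0$ and has a bounded derivative.
It tends to 1 as $x\to\infty$, since the two densities differ by a translation of $\vec y$ by $2\vec x$.

The space and color part of the trial state is $\Psi=f(x)\Phi$. Here $f=g(x)/x$, with
$g$ real, smooth and compactly supported in $(0,\infty)$, and
\begin{eqnarray}
\mbox{(a)}\qquad \Phi&=&\psi_>\,|\bar 33\rangle\,,\nonumber\\
\mbox{(b)}\qquad \Phi&=&\frac{\psi_A-\psi_B}{\sqrt3}\,|\bar 33\rangle
+\frac{2\psi_>+\psi_<}{\sqrt6}\,|6\bar 6\rangle\,.
\label{trial}
\end{eqnarray}
In both cases $\Psi$ is continuous and has finite energy. We set $\tau=0$ in case (a) and $\tau=1/2$
in case (b). In the region $D\ge0$ the second function equals
$\psi_A|A\rangle+\psi_B|B'\!\to\!A'\rangle$ with the octet vector of pairing $A$; explicitly,
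\begin{equation}
\Phi=\psi_A\,|A\rangle+\frac{\psi_B}{\sqrt2}\,|A'\rangle\,.
\label{regA}
\end{equation}
Almost everywhere in this region one has, in both cases,
\begin{eqnarray}
|\nabla\Psi|^2&=&|\nabla(f\psi_A)|^2+\tau\,|\nabla(f\psi_B)|^2\,,\nonumber\\
\Phi^\dagger V\Phi&\le& V_A\psi_A^2+\tau\,V_B\psi_B^2\,,
\label{local}
\end{eqnarray}
where $\nabla=(\nabla_x/\sqrt M,\nabla_y/\sqrt m,\nabla_z/\sqrt{4\mu})$, so that $K=-\nabla^2$.
The inequality is immediate in case (a), and in case (b) if $V_A\le V_B$. If instead $V_B<V_A$,
Eqs.~(\ref{color}) and (\ref{regA}) give $\langle B|\Phi\rangle=(\psi_A+2\psi_B)/3\ge\psi_B$, and then
\begin{equation}
\Phi^\dagger V_{\rm col}\Phi=V_A\Big(\psi_A^2+\frac{\psi_B^2}{2}\Big)-(V_A-V_B)\langle B|\Phi\rangle^2
\le V_A\psi_A^2+\frac{V_B\psi_B^2}{2}\,.
\end{equation}
In the region $D\le0$ the same relations hold with $A$ and $B$ exchanged.

Because $(K+V_A-2\epsilon)\psi_A=0$, the energy density of $f\psi_A$ can be written without the potential,
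\begin{equation}
e_A\equiv|\nabla(f\psi_A)|^2+(V_A-2\epsilon)f^2\psi_A^2
=\psi_A^2|\nabla f|^2+\frac12\nabla\cdot(f^2\nabla\psi_A^2)\,,
\end{equation}
and likewise for $e_B$. By Eq.~(\ref{local}), the energy density of $\Psi$ relative to the threshold is at most
$\frac12(1+\tau)(e_A+e_B)+\frac12(1-\tau)\,{\rm sgn}(D)\,(e_A-e_B)$. Upon integration,
\begin{equation}
\frac{\langle\Psi|K+V-2\epsilon|\Psi\rangle}{1-\tau}\le
\frac1M\int(\nu+u)f'^2\,d^3x+\frac14\int{\rm sgn}(D)\,\nabla\cdot(f^2\nabla D)\,,
\label{bal}
\end{equation}
where the last integral runs over all nine coordinates, and $\nu=(1+\tau)/(1-\tau)$ equals 1 in case (a)
and 3 in case (b).

The last term of Eq.~(\ref{bal}) is the energy gained by flipping the strings. We now bound it
in terms of $u$ alone. As in the proof of Kato's inequality\cite{Kat72}, we replace $|D|$ by the
convex function $F(D)=\sqrt{D^2+\eta^2}-\eta$, and define
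\begin{eqnarray}
u_\eta(x)&=&\frac12\int F(D)\,d^3y\,d^3z\,,\nonumber\\
X_{ij}(\vec x)&=&\frac12\int F''(D)\,\partial_{x_i}D\,\partial_{x_j}D\,d^3y\,d^3z\,,\nonumber\\
Y_{ij}(\vec x)&=&\frac12\int F''(D)\,\partial_{y_i}D\,\partial_{y_j}D\,d^3y\,d^3z\,.
\end{eqnarray}
The matrices $X$ and $Y$ are positive semidefinite. At fixed $\vec z$, $\psi_A$ depends only on $\vec x-\vec y$
and $\psi_B$ only on $\vec x+\vec y$. Hence
$\partial_{x_i}\partial_{x_j}D=\partial_{y_i}\partial_{y_j}D$, and one integration by parts in $\vec y$ gives
\begin{equation}
\partial_{x_i}\partial_{x_j}u_\eta=X_{ij}-Y_{ij}\,.
\end{equation}
The left-hand side has the eigenvalue $u_\eta''$ along $\vec x$ and the eigenvalue $u_\eta'/x$ in the two
transverse directions. Taking the transverse trace and the longitudinal component, we get
\begin{equation}
{\rm tr}\,X\ge 2u_\eta'/x\,,\qquad {\rm tr}\,Y\ge-u_\eta''\,.
\end{equation}
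We write $k=M/m$ and drop the nonnegative term containing $\nabla_zD$. Then
\begin{eqnarray}
\frac14\int F'(D)\,\nabla\cdot(f^2\nabla D)&=&-\frac14\int f^2F''(D)\,|\nabla D|^2\nonumber\\
&\le&-\frac1{2M}\int f^2\,({\rm tr}\,X+k\,{\rm tr}\,Y)\,d^3x\nonumber\\
&\le&-\frac{4\pi}{M}\int_0^\infty u_\eta'\left(\frac{g^2}{x}+k\,gg'\right)dx\,.
\label{gain}
\end{eqnarray}
As $\eta\to0$, $F'(D)\to{\rm sgn}(D)$ and $u_\eta\to u$, both boundedly. Since $g$ is a test function,
Eq.~(\ref{gain}) passes to the limit. The first term of Eq.~(\ref{bal}) equals
$(4\pi/M)\int_0^\infty[(\nu+u)g'^2+u'g^2/x]\,dx$. The terms in $g^2/x$ cancel, and
the four-body problem is reduced to a one-dimensional one,
\begin{eqnarray}
\langle\Psi|K+V-2\epsilon|\Psi\rangle&\le&\frac{4\pi(1-\tau)}{M}\,q[g]\,,\nonumber\\
q[g]&=&\int_0^\infty\left[(\nu+u)\,g'^2-k\,u'gg'\right]dx\,.
\label{oned}
\end{eqnarray}

It remains to make $q$ negative, and this is where the shape of $\phi$ enters.
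The functions $\psi_A^2$ and $\psi_B^2$ are log-concave in $(\vec x,\vec y,\vec z)$, and so is their
minimum $\psi_<^2$. Pr\'ekopa's theorem\cite{Pre73} states that integrating a log-concave function over
some of its variables gives a log-concave function of the others. By Eq.~(\ref{defu}), $1-u$ is thus
log-concave, with its maximum at $x=0$. In other words, $h=u'/(1-u)$ is nonnegative and nondecreasing.
Let $h_0$ be its value (one-sided, if necessary) at the point where $u=1/3$. Then $(1-3u)(h-h_0)\le0$, so that
\begin{equation}
\int_0^\infty u'^2(1-3u)\,dx\le h_0\int_0^1(1-u)(1-3u)\,du=0\,.
\end{equation}
The choice $g=u$ now gives
\begin{equation}
q[u]=\nu\int_0^\infty u'^2(1-3u)\,dx-(k-1-3\nu)\int_0^\infty u\,u'^2\,dx\,,
\end{equation}
which is strictly negative as soon as
\begin{equation}
M/m>3\nu+1\,.
\label{crit}
\end{equation}
Although $u$ is not compactly supported, it is a limit of admissible functions. Let $\chi$ be a smooth cutoff
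equal to 1 near the origin, and $g_R(x)=u(x)\chi(x/R)$. Since $u'$ is bounded and integrable,
$g_R'\to u'$ in $L^2$ and $g_R\to u$ boundedly as $R\to\infty$, so $q[g_R]\to q[u]$. As $g_R(0)=0$, each $g_R$
can in turn be approximated, together with its derivative in $L^2$, by smooth functions
compactly supported in $(0,\infty)$. Hence $\langle\Psi|K+V-2\epsilon|\Psi\rangle<0$ for some trial state
if $M/m>4$ in case (a), and if $M/m>10$ in case (b).

We next attach spin and isospin. Both functions in Eq.~(\ref{trial}) have $L=0$ and positive parity.
The first is odd under each exchange of identical particles, and the Pauli principle is satisfied with
$S_{12}=1$ and $S_{34}=I=0$. The second is even, because each exchange swaps $\psi_A$ and $\psi_B$,
and the Pauli principle is satisfied with $S_{12}=0$, $S_{34}=1$ and $I=0$. Both states are thus isoscalars
with $J^P=1^+$. Since $\vec\lambda_3\cdot\vec\lambda_4$ equals $-8/3$ on $|\bar 33\rangle$ and $4/3$ on $|6\bar 6\rangle$,
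\begin{equation}
\mbox{(a)}\quad\Phi^\dagger V_{ss}\Phi=-8w\,\psi_>^2\,,\qquad
\mbox{(b)}\quad\Phi^\dagger V_{ss}\Phi=-\frac23\,w\,\psi_<\,(4\psi_>-\psi_<)\,.
\label{spin}
\end{equation}
Neither expression is ever positive, which completes the proof that $E_4<2\epsilon$ in cases (a) and (b).

For $V_{\rm ad}$ and $V_{\rm col}$ there is no continuum below $2\epsilon$, as the standard localization
argument shows\cite{Cyc87}. Cover the exterior of a ball of radius $R$ by a narrow cone around the subspace
$r_{13}=r_{24}=0$, another around $r_{14}=r_{23}=0$, and a remainder. A smooth partition of unity costs
a kinetic energy $O(R^{-2})$. In the first cone $V\ge V_A$ and $V_{ss}=O(R^{-1})$, while $K+V_A\ge2\epsilon$.
The second cone is analogous. In the remainder each pairing contains a distance at least of order $R$,
and the Coulomb singularities are controlled by $K$, so the energy tends to infinity with $R$.
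States supported outside the ball thus have energy at least $2\epsilon-O(R^{-1})$, and the spectrum below $2\epsilon$ is discrete.

Let us turn to case (c). We follow the strategy used for the positronium and hydrogen
molecules\cite{Hyl47,Ric93}: a symmetrized trial function with closed-form matrix elements,
whose energy depends on the masses only through $\mu$. In units $\sigma=2\mu=1$ the threshold
is $2\epsilon=4.6762\ldots$, $-\epsilon$ being the first zero of the Airy function.
With $\vec b=(\vec x+\vec y)/2$ and $\vec c=(\vec x-\vec y)/2$ we take a generalized gaussian of the kind used
in Ref.~\refcite{Vij07},
\begin{equation}
\Psi=e^{-z^2/2}\left[e^{-(9c^2+b^2)/20}+e^{-(9b^2+c^2)/20}\right]|\bar 33\rangle\,,
\end{equation}
with the same spin and isospin as in case (a), so that $\langle V_{ss}\rangle\le0$. Writing
$G_\alpha=e^{-\alpha c^2-(1-\alpha)b^2}$, one has
\begin{equation}
|\Psi|^2=e^{-z^2}\left(G_{9/10}+G_{1/10}+2G_{1/2}\right),\qquad
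\int|\Psi|^2d^3b\,d^3c\,d^3z=\frac{2432}{27}\,\pi^{9/2}\,.
\end{equation}
Since $\Psi$ is symmetric under $\vec x\leftrightarrow\vec y$, $\langle\vec p_x^{\,2}\rangle=\langle\vec p_y^{\,2}\rangle$.
For every $M/m$, therefore,
\begin{equation}
\langle K\rangle=\frac12\langle\vec p_z^{\,2}+\vec p_b^{\,2}+\vec p_c^{\,2}\rangle
=\frac12\left[\frac32+\frac{3/2+(27/50)\,s}{1+s}\right]=\frac{672}{475}\,,
\end{equation}
where $s=27/125$ is the normalized overlap of the two gaussians.

To bound the potential we use $V\le V_A=|\vec z+\vec c|+|\vec z-\vec c|$ for $c<b$ and $V\le V_B$ for $b<c$.
The four resulting terms contribute equally. The average over $\vec z$ is
\begin{equation}
\ell(c)=\pi^{-3/2}\int|\vec z+\vec c|\,e^{-z^2}d^3z=\Big(c+\frac1{2c}\Big)\,{\rm erf}\,c+\frac{e^{-c^2}}{\sqrt\pi}\,.
\end{equation}
The integral $Z_\alpha(b)=\int_0^bc^2\ell(c)\,e^{-\alpha c^2}dc$ is, as can be checked by differentiation,
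\begin{equation}
Z_\alpha=\frac{\sqrt{1+\alpha}}{2\alpha^2}\,{\rm erf}(\sqrt{1+\alpha}\,b)
-\frac{2\alpha b^2+2+\alpha}{4\alpha^2}\,e^{-\alpha b^2}{\rm erf}\,b
-\frac{b\,e^{-(1+\alpha)b^2}}{2\alpha\sqrt\pi}\,.
\end{equation}
The last integration follows from the first two derivatives with respect to $t$ of
$\int_0^\infty e^{-tb^2}{\rm erf}\,b\,db=\arctan(t^{-1/2})/\sqrt{\pi t}$,
\begin{eqnarray}
j(\alpha)&\equiv&4\sqrt\pi\int_0^\infty b^2e^{-(1-\alpha)b^2}Z_\alpha(b)\,db\nonumber\\
&=&\frac1{\alpha^2}\left[\frac{\sqrt{1+\alpha}}{(1-\alpha)^{3/2}}\arctan\sqrt{\frac{1+\alpha}{1-\alpha}}
+\frac{\alpha}{1-\alpha}-\frac\pi4-\frac{\pi+3}{2}\,\alpha\right].
\end{eqnarray}
This gives $j(9/10)<79.13$, $j(1/10)<4.50$ and $j(1/2)<9.23$, and so
\begin{equation}
\langle V_{\rm ad}\rangle\le\frac{27}{152\,\pi^{3/2}}\left[j(9/10)+j(1/10)+2j(1/2)\right]<3.257\,.
\end{equation}
Optimizing the overall length scale of $\Psi$, we obtain
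\begin{equation}
E_4\le3\left(\frac{\langle K\rangle\langle V_{\rm ad}\rangle^2}{4}\right)^{1/3}<4.662<2\epsilon\,,
\end{equation}
which proves case (c). The binding energy exceeds $0.014\,(\sigma^2/2\mu)^{1/3}$ for all masses.
The bound is consistent with the numerical value $4.644$ found for $M=m$ in Ref.~\refcite{Vij07}.

Let us finally discuss the role of color and spin. The difference between the ratios 4 and 10 comes
entirely from the hidden-color term in Eq.~(\ref{regA}). This term turns the color vector continuously from
one meson pairing to the other, at the price of raising $\nu$ from 1 to 3. The resulting trial state is dominated by
$|6\bar 6\rangle$, whereas lattice QCD finds attraction for a heavy pair in a color antitriplet.
A mismatch between the quantum numbers favored by this model and by the lattice was already noted in Ref.~\refcite{Bic16}.
For $V=V_{\rm ad}$, instead, $H$ splits into scalar problems with $V_{ss}=-8w$, $-4w/3$, $8w/3$ and $4w$.
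The first is the lowest. Its ground state is nodeless, hence symmetric and with $L=0$. Thus, if $w$ does not vanish,
the lowest state of the whole system is the isoscalar $J^P=1^+$ with $|\bar 33\rangle$ color and $S_{12}=1$.

The theorem does not cover the nonadiabatic color-additive interactions used in Ref.~\refcite{Val10}.
No statement of the same generality is to be expected for them at the charm mass, since calculations with a linear
potential and no spin forces find no binding there\cite{Vij13}. Moreover, $2\epsilon$ is the spin-averaged
threshold. Terms of order $1/M$ split $D$ from $D^*$ and are needed to locate the physical $T_{cc}^+$.
Within the flip-flop model, the shape of the potential plays no role in the existence of the bound state:
any confining interaction obeying Eq.~(\ref{class}) gives a stable isoscalar $J^P=1^+$ meson,
for charm when color is adiabatic and for bottom also when it is dynamical.

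\end{document}
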